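\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem{lemalph}{Lemma}
\renewcommand{\thelemalph}{\Alph{lemalph}}

\newtheorem*{thmray}{Theorem~\ref{thm:ray}}
\newtheorem*{thmline}{Theorem~\ref{thm:line}}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Compactifications of $\R$ with arc-like remainder]{A short proof that compactifications of $\R$ with arc-like remainder are planar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ammerlaan and Hoehn that a compactification of a line is planar whenever its remainder is an arc-like continuum.  The proof uses only classical facts about continua and the plane.  In particular, it does not assume the solution of the Nadler-Quinn Problem, which it recovers as a special case.
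\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is the planarity of continua made from an arc-like continuum and a ray or line which accumulates on it.  In 1972, Nadler \cite[p.229]{nadler1972} asked whether a compactification of a line must be planar if its remainder is arc-like.  Ammerlaan and Hoehn \cite{AH} showed that it must.  Our purpose is to give a short, self-contained proof of their result, Theorem~\ref{thm:line} below.

A \emph{map} is a continuous function, and a \emph{continuum} is a compact connected metric space.  \emph{Lines}, \emph{rays} and \emph{arcs} are homeomorphic copies of $\R$, $[0,\infty)$ and $[0,1]$, respectively.  If a line $L$ is dense in a continuum $Y$, we call $Y$ a \emph{compactification} of $L$ with \emph{remainder} $Y \setminus L$.  A space is \emph{planar} if it embeds in $\R^2$.

An \emph{$\varepsilon$-map} is a map whose fibres all have diameter less than $\varepsilon$.  A continuum is \emph{arc-like} if it has an $\varepsilon$-map into $\R$ for every $\varepsilon > 0$.  It is equivalent to require that it be an inverse limit of arcs, or that it have chain covers of arbitrarily small mesh \cite[Chapter~XII]{nadler1992}.  A continuum is \emph{tree-like} if it has an $\varepsilon$-map into a finite tree for every $\varepsilon > 0$.

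Arc-like continua are planar, by a theorem of Bing \cite{bing1951}.  The Nadler-Quinn Problem asked whether the embedding can be chosen so that a prescribed point is \emph{accessible}, that is, so that some arc in the plane meets the continuum in that point alone.  After partial results in \cite{ABC, anusic}, it was solved by Ammerlaan, Anu\v{s}i\'c and Hoehn in the three papers \cite{AAH1, AAH2, AAH3}.  Their solution is the case of the following theorem in which $\overline{R} \setminus R$ is one point.

\begin{theorem}[\cite{AH}]
\label{thm:ray}
Let a continuum $Y$ be the disjoint union of an arc-like continuum $X$ and a ray $R$, with $\overline{R} \setminus R \subseteq X$.  Then $Y$ is planar.
\end{theorem}

The answer to Nadler's question follows from it.

\begin{theorem}[\cite{AH}]
\label{thm:line}
Every compactification of a line whose remainder is an arc-like continuum is planar.
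\end{theorem}

The proof in \cite{AH}, which is the only earlier one we know, starts from a representation of $X$ as an inverse limit whose bonding maps have no ``negative radial departures''.  Most of the difficulty lies in obtaining that representation.  It takes the contour factorizations of \cite{AAH1}, the bridging lemmas of \cite{AAH2}, and the theory of truncations developed in \cite{AAH3}.

We keep the strategy of these papers, which is to pass to a subsequence with a common contour factor and then choose a good lift through that factor.  Two changes make it short.  First, the bridging lemmas raise a lift by a series of explicit modifications.  We instead take a lift which minimizes a certain finite count, and show that it is good by forming one pointwise maximum (Lemma~\ref{lem:lift}).  Second, we work only with the finite patterns by which chain covers refine one another.  The inverse limit which we then embed in the plane is not $Y$ itself, but $Y$ is obtained from it by collapsing arcs, and Moore's decomposition theorem finishes the proof.  This makes truncations unnecessary, and also removes the need to draw the ray through chains of round disks as in \cite{AH}.  The passage from rays to lines is that of \cite{AH}.

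\section{Preliminaries}
\label{sec:prelim}

We use three classical facts about the plane.

\begin{enumerate}
\item[(P1)] Every embedding into $\R^2$ of an arc or simple triod $T \subset \R^2$ extends to a homeomorphism of $\R^2$.  This is a standard consequence of the Schoenflies theorem; see \cite[Chapter~10]{moise1977}.
\item[(P2)] A tree-like continuum in $\R^2$ has connected complement; see \cite{bing1951}.
\item[(P3)] (Moore \cite{moore1925}) The quotient of $\R^2$ by an upper semicontinuous decomposition into continua, none of which separates $\R^2$, is homeomorphic to $\R^2$.
\end{enumerate}

We apply (P3) in the following form: \emph{if $q$ maps a compact set $Z \subset \R^2$ onto a metric space $Y$, and each fibre of $q$ is a point or an arc, then $Y$ is planar.}  Indeed, the fibres of $q$ and the points of $\R^2 \setminus Z$ form a decomposition as in (P3), and the image of $Z$ in the quotient is a copy of $Y$.

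The three lettered lemmas below are versions of known results.  We prove them in the forms we need.  The first is a case of the Anderson-Choquet Embedding Theorem \cite{anderson-choquet1959}.

\begin{lemalph}
\label{lem:AC}
For $k \geq 1$, let $T_k \subset \R^2$ be an arc or a simple triod, and let $F_k \colon T_{k+1} \to T_k$ be a uniform limit of embeddings $T_{k+1} \to \R^2$.  Then $Z = \varprojlim \langle T_k,F_k \rangle$ is planar.
\end{lemalph}

\begin{proof}
Fix a metric $d$ on $Z$, and numbers $\varepsilon_k \to 0$ such that the projection $\pi_k \colon Z \to T_k$ is an $\varepsilon_k$-map.  We define embeddings $e_k \colon T_k \to \R^2$, starting with the inclusion $e_1$ and with $\delta_0 = 1$.  Given $e_k$, compactness yields $\delta_k \in (0,\delta_{k-1}]$ such that
\[ d(z,z') \geq \varepsilon_k \quad \Longrightarrow \quad \|e_k\pi_k(z) - e_k\pi_k(z')\| \geq \delta_k . \]
Extend $e_k$ to a homeomorphism of $\R^2$ by (P1).  Composing it with an embedding close enough to $F_k$ gives an embedding $e_{k+1}$ within $2^{-k-2}\delta_k$ of $e_k \circ F_k$.  The maps $e_k \circ \pi_k$ then converge uniformly to a map which is within $\delta_k/4$ of $e_k \circ \pi_k$ for every $k$, and which is therefore injective.
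\end{proof}

Write $[a..b]$ for the set of integers $i$ with $a \leq i \leq b$.  A \emph{segment} is a set $[a..b]$ with $a \leq 0 \leq b$; thus every segment contains $0$.  A \emph{pattern} is a function $f \colon J \to I$ between segments such that $f(0) = 0$ and $|f(i+1) - f(i)| \leq 1$ whenever $i,i+1 \in J$.  Patterns carry segments onto segments.  We denote the convex hull of $J$ in $\R$ by $|J|$, and extend $f$ to $|J|$ linearly between consecutive integers.  We call $f$ \emph{sign-preserving} if $f(i) \geq 0$ for $i \geq 0$ and $f(i) \leq 0$ for $i \leq 0$.

\begin{defn*}
A pattern $f \colon J \to I$ is \emph{twisted} if there are $a \leq 0 \leq b$ in $J$ with
\[ \min f[0..b] < \min f[a..0] \quad \textrm{and} \quad \max f[0..b] < \max f[a..0] . \]
Otherwise it is \emph{untwisted}.
\end{defn*}

This restates, for patterns, the existence of a negative radial departure in the sense of \cite{AAH1}.  The restriction of an untwisted pattern to a segment is untwisted.  Also, for patterns $s \colon J \to P$ and $\psi \colon P \to I$,
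\begin{equation}
\label{eq:cancel}
\parbox{0.8\textwidth}{if $s$ is a sign-preserving surjection and $\psi \circ s$ is untwisted, then $\psi$ is untwisted.}
\end{equation}
The reason is that any segments $[a..0]$ and $[0..b]$ in $P$ are the images under $s$ of some segments $[a'..0]$ and $[0..b']$ in $J$.

The next lemma is a discrete form of the contour factorization of \cite{AAH1}.

\begin{lemalph}
\label{lem:contour}
For each segment $I$ there is a finite set of patterns $t \colon P \to I$ such that every pattern $f \colon J \to I$ equals $t \circ s$ for some $t$ in this set and some sign-preserving surjective pattern $s \colon J \to P$.
\end{lemalph}

\begin{proof}
We may treat the two halves of $J$ separately, so it suffices to prove the following.  If $f$ is a pattern on $[0..N]$ and $d = \max f - \min f$, then $f = t \circ s$ for patterns $s$ and $t$, where $s$ maps onto $[0..c]$ for some $c \leq d^2$.  For the sake of induction on $d$, we also require that $s(N) = c$ if the value $f(N)$ is taken only at $N$.

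For $d = 0$ take $c = 0$.  For $d > 0$, let $i < j$ be the first places at which $f$ takes its two extreme values.  The restriction of $f$ to $[0..i]$ omits $f(j)$, and takes the value $f(i)$ only at $i$.  By induction it factors as $t \circ s$, with $s$ onto $[0..c']$, $c' \leq (d-1)^2$ and $s(i) = c'$.  Put $c = c' + d \leq d^2$.  Extend $t$ so that it runs from $f(i)$ to $f(j)$ in unit steps on $[c'..c]$, and extend $s$ by
\[ s(l) = c' + |f(l) - f(i)| \qquad (i \leq l \leq N) . \]
Then $f = t \circ s$ and $s(j) = c$.  If $f(N)$ is taken only at $N$, then it is an extreme value, so $N = j$ and $s(N) = c$.
\end{proof}

The last lemma of this section is a version of the embedding lemma of \cite[Section~5]{AAH1}, which goes back to \cite{ABC}.  Let $\mathbb{H} = [0,\infty) \times \R$.

\begin{lemalph}
\label{lem:tuck}
If $f \colon J \to I$ is an untwisted pattern, then the map $z \mapsto (0,f(z))$ is a uniform limit of embeddings $|J| \to \mathbb{H}$ which send $0$ to $(0,0)$.
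\end{lemalph}

\begin{proof}
Let $J = [a_*..b_*]$.  Call $(a,b) \in J \times J$ \emph{reachable} if it can be obtained from $(0,0)$ by steps which lower $a$ by $1$ or raise $b$ by $1$, with $f(a) \leq f(b)$ holding after every step.  We claim that some reachable pair has $a = a_*$ or $b = b_*$.

Suppose not.  Among the reachable pairs with $f(a) = \min f[a..0]$ and $f(b) = \max f[0..b]$, choose one with $b-a$ largest.  Since $(a,b_*)$ is not reachable, there is a least $b' > b$ with $f(b') < f(a)$.  The pairs $(a,j)$ with $b < j < b'$ are reachable, so maximality forces $f(j) < f(b)$ for all these $j$.  Hence $\max f[0..b'] = f(b)$.  Symmetrically, there is $a' < a$ with $f(a') > f(b)$ and $\min f[a'..0] = f(a)$.  Now $a'$ and $b'$ show that $f$ is twisted, a contradiction.

Follow such a sequence of steps until one coordinate first reaches its end of $J$, then move the other coordinate on to its own end.  Linear interpolation gives monotone surjections $\alpha \colon [0,N_-] \to [a_*,0]$ and $\beta \colon [0,N_+] \to [0,b_*]$, both starting at $0$, with $f \circ \alpha \leq f \circ \beta$ on their common domain.  For $\delta > 0$, the curves
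\[ \gamma_-(r) = \bigl( \delta r,\ f(\alpha(r)) - \delta r \bigr), \qquad \gamma_+(r) = \bigl( \delta r,\ f(\beta(r)) + \delta r \bigr) \]
are injective, lie in $\mathbb{H}$, and meet only at $(0,0)$.  Approximate $\alpha$ and $\beta$ within $\delta$ by homeomorphisms $\tilde\alpha$ and $\tilde\beta$ with the same domains, ranges and starting points.  Then $\gamma_- \circ \tilde\alpha^{-1}$ and $\gamma_+ \circ \tilde\beta^{-1}$ together form an embedding of $|J|$, which tends uniformly to $z \mapsto (0,f(z))$ as $\delta \to 0$.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:main proofs}

We first prove the lemma on which everything depends.  For an inverse system $\langle I_n,f_n \rangle$ and $m \geq n$, let $f_n^m \colon I_m \to I_n$ denote the composite bonding map.

\begin{lemma}
\label{lem:lift}
Let $\langle I_n,f_n \rangle$ be an inverse system of segments and patterns.  Fix $n$, a pattern $t \colon P \to I_n$, and a nonempty set $M$ of integers greater than $n$.  Suppose that for each $m \in M$ there is a sign-preserving pattern $s_m \colon I_m \to P$ with $t \circ s_m = f_n^m$.  Then there are $\ell \in M$ and a pattern $g \colon I_\ell \to P$ such that $t \circ g = f_n^\ell$, and $g \circ f_\ell^m$ is untwisted for every $m \in M$ with $m \geq \ell$.
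\end{lemma}

\begin{proof}
By a \emph{lift} we mean a pattern $g \colon I_m \to P$, for any $m \in M$, with $t \circ g = f_n^m$.  For a lift $g$, let $D(g)$ be the set of pairs $(u,v) \in P \times P$ such that some segment $K$ in the domain of $g$ satisfies
\[ \min g(K) \leq u \quad \textrm{and} \quad \max g(K) < v . \]
Choose, among all lifts, one $g \colon I_\ell \to P$ for which $D(g)$ has the fewest elements.

Let $m \in M$ with $m \geq \ell$, and put
\[ G = g \circ f_\ell^m, \qquad G' = \max(G,s_m) . \]
Clearly $G$ is a lift.  So is $G'$, since a pointwise maximum of two patterns is a pattern, and at each point $G'$ agrees with one of the lifts $G$, $s_m$.  As $G' \geq G$, and as $f_\ell^m$ carries segments onto segments, we have
\[ D(G') \subseteq D(G) \subseteq D(g) . \]

Suppose $G$ is twisted, with witnesses $a \leq 0 \leq b$.  Let $u = \min G[0..b]$ and $v = \max G[a..0]$.  The segment $[0..b]$ shows that $(u,v) \in D(G)$.  Also $G > u$ on $[a..0]$, and in particular $u < 0$.  Now let $K \subseteq I_m$ be any segment containing a point $i$ with $G'(i) \leq u$.  Since $s_m(i) \leq u < 0$, we have $i < 0$.  Since $G(i) \leq u$, we then have $i < a$.  So $K \supseteq [a..0]$, and $\max G'(K) \geq v$.  Thus $(u,v) \notin D(G')$, which contradicts the choice of $g$.
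\end{proof}

Let $X$ be a subcontinuum of a continuum $Y$.  A \emph{chain cover of $X$ in $Y$} is a cover of $X$ by open subsets of $Y$, its \emph{links}, which are indexed by a segment and each meet $X$, such that two links intersect exactly when their indices differ by at most $1$.  Its \emph{mesh} is the largest diameter of a link.  If $X$ is arc-like, there are such covers of arbitrarily small mesh: in a fine chain of relatively open subsets of $X$, replace each link $U$ by $\{y \in Y : d(y,U) < \min(\eta, d(y,X \setminus U))\}$ for a small $\eta > 0$.

\begin{prop}
\label{prop:chains}
Let $X$ be an arc-like subcontinuum of a continuum $Y$, and let $x \in X$.  There are chain covers $\mathcal{V}_k = \{V_k(p) : p \in P_k\}$ of $X$ in $Y$, with mesh tending to $0$ and with $x \in V_k(0)$, and untwisted patterns $\varphi_k \colon P_{k+1} \to P_k$, such that
\[ \overline{V_{k+1}(p)} \subseteq V_k(\varphi_k(p)) \quad \textrm{for all } k \geq 1 \textrm{ and } p \in P_{k+1} . \]
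\end{prop}

\begin{proof}
Choose chain covers $\{U_n(i) : i \in I_n\}$ of $X$ in $Y$, of mesh less than $1/n$, indexed so that $x \in U_n(0)$.  By the Lebesgue number lemma, we can take each so fine, relative to the one before, that $\overline{U_{n+1}(i)} \subseteq U_n(f_n(i))$ for some function $f_n \colon I_{n+1} \to I_n$ with $f_n(0) = 0$.  Adjacent links intersect, so $f_n$ is a pattern.

We construct integers $n_1 < n_2 < \cdots$, surjective patterns $g_k \colon I_{n_k} \to P_k$, and infinite sets $M_k$ of integers greater than $n_k$, such that
\[ g_k \circ f_{n_k}^m \textrm{ is untwisted for every } m \in M_k . \]
Start with $n_1 = 1$, $P_1 = \{0\}$ and $M_1 = \{2,3,\ldots\}$.

Suppose stage $k$ is complete, and write $n = n_k$.  By Lemma~\ref{lem:contour} and the pigeonhole principle, there are one pattern $t \colon P \to I_n$ and an infinite set $M \subseteq M_k$ such that, for each $m \in M$, $f_n^m = t \circ s_m$ with $s_m$ a sign-preserving surjective pattern.  For such $m$ the pattern $g_k \circ t \circ s_m = g_k \circ f_n^m$ is untwisted, so $g_k \circ t$ is untwisted by \eqref{eq:cancel}.  Take $\ell$ and $g$ from Lemma~\ref{lem:lift}, and put
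\[ n_{k+1} = \ell, \quad g_{k+1} = g, \quad P_{k+1} = g(I_\ell), \quad M_{k+1} = \{m \in M : m > \ell\} . \]
Let $\varphi_k$ be the restriction of $g_k \circ t$ to $P_{k+1}$.  It is untwisted.

Now define $V_k(p) = \bigcup \{U_{n_k}(i) : g_k(i) = p\}$.  As $g_k$ is a surjective pattern, these sets form a chain cover of $X$ in $Y$, and $x \in V_k(0)$.  In the notation of the previous paragraph, $g(i) = p$ implies $f_n^\ell(i) = t(p)$.  Hence
\[ \overline{V_{k+1}(p)} \subseteq U_{n_k}(t(p)) \subseteq V_k(\varphi_k(p)) . \]
This gives the required inclusion, and shows that $\mathcal{V}_{k+1}$ has mesh less than $1/n_k$.
\end{proof}

In the next proof $Y$ is recovered as a quotient of an inverse limit built from patterns.  A zero-dimensional form of this device is familiar from the work of Irwin and Solecki \cite{irwin-solecki2006}.

\begin{thmray}
Let a continuum $Y$ be the disjoint union of an arc-like continuum $X$ and a ray $R$, with $\overline{R} \setminus R \subseteq X$.  Then $Y$ is planar.
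\end{thmray}

\begin{proof}
Let $h \colon [0,\infty) \to R$ be a homeomorphism.  The sets $X \cup h([r,\infty))$ are compact and decrease to $X$, so every neighbourhood of $X$ contains a tail of $R$.  Since $R$ is not compact, we can choose $x \in \overline{R} \setminus R$.  Apply Proposition~\ref{prop:chains} to this point.

For real $z \in |P_k|$, put $V_k(z) = V_k(\lfloor z \rfloor) \cap V_k(\lceil z \rceil)$.  These sets are nonempty, and $\overline{V_{k+1}(z)} \subseteq V_k(\varphi_k(z))$ for all $z \in |P_{k+1}|$.  Take a partition of unity $\{\psi_p\}$ on $\bigcup \mathcal{V}_k$, subordinate to $\mathcal{V}_k$, with $\psi_0 = 1$ near $x$.  The map $\kappa_k = \sum_p p\,\psi_p \colon \bigcup \mathcal{V}_k \to |P_k|$ vanishes near $x$, and satisfies $y \in V_k(\kappa_k(y))$ for all $y \in \bigcup \mathcal{V}_k$.  As $h(r)$ comes arbitrarily close to $x$ for arbitrarily large $r$, there are $0 < \tau_1 < \tau_2 < \cdots$, tending to $\infty$, such that
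\[ h([\tau_k,\infty)) \subseteq \textstyle\bigcup \mathcal{V}_k \quad \textrm{and} \quad \kappa_k(h(\tau_k)) = \kappa_k(h(\tau_{k+1})) = 0 . \]

\emph{A planar inverse limit.}
Let $T_k \subset \R^2$ be the union of the \emph{bar} $\{0\} \times |P_k|$ and the \emph{stem} consisting of the points $\sigma_k(r) = (r - \tau_k,0)$, $0 \leq r \leq \tau_k$.  It is an arc or a simple triod.  Define a map $F_k \colon T_{k+1} \to T_k$ by
\[ F_k(0,z) = (0,\varphi_k(z)), \qquad
F_k(\sigma_{k+1}(r)) = \begin{cases} \sigma_k(r) & \textrm{if } 0 \leq r \leq \tau_k, \\ (0,\kappa_k(h(r))) & \textrm{if } \tau_k \leq r \leq \tau_{k+1}. \end{cases} \]
The formulas agree where they overlap, by the choice of the $\tau_k$.

On the bar, Lemma~\ref{lem:tuck} approximates $F_k$ by embeddings into $\mathbb{H}$ which fix the origin.  On the stem, approximate $F_k$ by
\[ \sigma_{k+1}(r) \mapsto F_k(\sigma_{k+1}(r)) - \bigl( \delta(\tau_{k+1} - r),\ 0 \bigr) \]
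for small $\delta > 0$.  This fixes the origin, and its first coordinate is strictly increasing in $r$ and negative for $r < \tau_{k+1}$.  Together these approximations embed $T_{k+1}$.  So $Z = \varprojlim \langle T_k,F_k \rangle$ is planar by Lemma~\ref{lem:AC}.

\smallskip
\emph{A map from $Z$ to $Y$.}
Assign to each $w \in T_k$ a nonempty set $S_k(w) \subseteq Y$ by
\[ S_k(0,z) = V_k(z), \qquad S_k(\sigma_k(r)) = \{h(r)\} \quad (0 \leq r < \tau_k) . \]
From the definitions, $\overline{S_{k+1}(w)} \subseteq S_k(F_k(w))$ for all $w \in T_{k+1}$.  Moreover, the diameter of $S_k(w)$ is at most the mesh of $\mathcal{V}_k$.  Hence, for each $\langle w_k \rangle \in Z$, the set $\bigcap_k S_k(w_k)$ is a single point, which we call $q(\langle w_k \rangle)$.

If an open set contains $S_k(w)$, then it contains $S_k(w')$ for all $w'$ near $w$.  This is immediate on the bar and on the stem; at the origin, where they meet, it holds because $h(\tau_k)$ lies in the open set $V_k(0)$.  Since the meshes tend to $0$, it follows that $q \colon Z \to Y$ is continuous.

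\smallskip
\emph{The fibres of $q$.}
For $y \in Y$, let $A_k = \{w \in T_k : y \in S_k(w)\}$.  Then $F_k(A_{k+1}) \subseteq A_k$, and $q^{-1}(y)$ is the inverse limit of the sets $A_k$.

If $y = h(r)$, then for all large $k$ we have $r < \tau_k$ and $y \notin \bigcup \mathcal{V}_k$.  So $A_k = \{\sigma_k(r)\}$ for these $k$, and $q^{-1}(y)$ is a point.  If $y \in X$, then $y$ lies in exactly one link of $\mathcal{V}_k$ or in exactly two adjacent links.  So $A_k$ is a point or an edge $\{0\} \times [p,p+1]$ of the bar, with $p$ an integer.  Each bonding map $A_{k+1} \to A_k$ is either constant or a homeomorphism, so $q^{-1}(y)$ is a point or an arc.

In particular $q$ is onto, and $Y$ is planar by (P3).
\end{proof}

It remains to pass from rays to lines, for which we follow \cite{AH}.  The second assertion of the next lemma is Lemma~3.1 of that paper, expressed in terms of $\varepsilon$-maps.

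\begin{lemma}
\label{lem:attach}
Let $Y = X \cup R$ be as in Theorem~\ref{thm:ray}, and let $\pi \colon X \to \R$ be an $\varepsilon$-map.  Then $Y$ has an $\varepsilon$-map into a tree.  If $\pi$ attains its minimum at a point of $\overline{R} \setminus R$, then $Y$ has an $\varepsilon$-map into $\R$.
\end{lemma}

\begin{proof}
We may assume that $\min \pi = 0$, and extend $\pi$ to a map $Y \to [0,c]$, $c > 0$, by Tietze's theorem.  Let $h \colon [0,\infty) \to R$ be a homeomorphism and let $X_r = X \cup h([r,\infty))$.  By compactness there are $\delta, r_0 > 0$ such that $d(y,y') < \varepsilon$ whenever $y,y' \in X_{r_0}$ and $|\pi(y) - \pi(y')| \leq \delta$.

For the first assertion, use $\pi$ on $X_{r_0}$, and send $h([0,r_0])$ homeomorphically onto a new arc attached to $[0,c]$ at $\pi(h(r_0))$.  For the second, choose $r \geq r_0$ with $\pi(h(r)) \leq \delta$.  Use $\max(\pi,\delta)$ on $X_r$, and send $h([0,r])$ homeomorphically onto $[0,\delta]$, with $h(r) \mapsto \delta$.
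\end{proof}

\begin{thmline}
Every compactification of a line whose remainder is an arc-like continuum is planar.
\end{thmline}

\begin{proof}
Let $Y$ be a compactification of a line $L$ with arc-like remainder $X$, and let $h \colon \R \to L$ be a homeomorphism.  For $j = 1,2$, put $R_j^- = h((-\infty,-j])$ and $R_j^+ = h([j,\infty))$.  The sets $X^\pm = \overline{R_j^\pm} \setminus R_j^\pm$ are nonempty and independent of $j$, and their union is $X$.

For each $n$, choose a $\frac{1}{n}$-map $X \to \R$.  It attains its minimum at a point of $X^-$ or of $X^+$.  Reversing $h$ if necessary, we may assume that the former happens for infinitely many $n$.  By Lemma~\ref{lem:attach}, the continua $X \cup R_j^-$ are then arc-like.  Therefore $Y_j = (X \cup R_j^-) \cup R_j^+$ is planar by Theorem~\ref{thm:ray}, and tree-like by Lemma~\ref{lem:attach}.

Let $e \colon Y_1 \to \R^2$ be an embedding, and note that $Y_2 \subset Y_1$.  By (P2), the open set $\R^2 \setminus e(Y_2)$ is connected, so it contains a path from $e(h(-1))$ to $e(h(1))$.  The union of this path with $e(h([-2,-1]))$ and $e(h([1,2]))$ contains an arc $A$ from $e(h(-2))$ to $e(h(2))$, and $A$ meets $e(Y_2)$ only in these two points.  Extend $e|_{Y_2}$ to $Y$ by sending $h([-2,2])$ homeomorphically onto $A$.  The result is a continuous injection of the compact space $Y$ into $\R^2$, and hence an embedding.
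\end{proof}

\end{document}
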